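\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\div{{\rm div}}
\def\Tr{{\rm tr}}
\def\Re{{\rm Re}}
\def\g{\mathfrak{g}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\G{\mathcal{G}}
\def\Lag{\mathcal{L}}
\def\R{\mathcal{R}}
\def\SB{\mathcal{S}}
\def\qed{\hfill{q.e.d.}\smallskip\smallskip}

\begin{document}

\title[]{Positive Energy Theorems for Einstein--Aether Theory and Ho\v{r}ava Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total energy is nonnegative in Einstein--aether theory and in the infrared limit of Ho\v{r}ava gravity whenever no mode is slower than the tensor modes. For these couplings, this removes the maximality and orthogonality assumptions from the theorem of Garfinkle--Jacobson. We also find the exact range of positivity for Ho\v{r}ava gravity, and for Einstein--aether theory when the vector modes are at least as fast as the tensor modes.
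\end{abstract}


\maketitle

\section{Introduction}

In general relativity, an isolated system made of reasonable matter cannot have less energy than Minkowski space. This was proved by Schoen and Yau \cite{SY} and by Witten \cite{Witten}, and any modification of the theory has to face the same question. We consider it for two standard theories of gravity with a preferred frame. In the Einstein--aether theory of Jacobson and Mattingly \cite{JM1}, the metric is coupled to a unit timelike vector field $u$, the aether. Requiring $u$ to be orthogonal to a foliation gives the infrared limit of non-projectable Ho\v{r}ava gravity \cite{Horava,BPS,J10}.

The action depends on four constants $c_\theta,c_\sigma,c_\omega,c_a$, attached to the expansion, shear, twist and acceleration of $u$. Throughout the paper we assume that
\begin{equation}\label{Stable}
0<c_a<2,\qquad c_\sigma<1,\qquad c_\theta+2c_\sigma>0.
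\end{equation}
This is the range adjacent to general relativity in which the linearized tensor and scalar modes propagate and have positive energy. Define $\eta\in(0,1)$ by
\[
\eta^2=\frac{2(1-c_\sigma)}{2+c_\theta}.
\]
The speeds $s_2,s_1,s_0$ of the tensor, vector and scalar modes \cite{JM2,J14} are given by
\begin{equation}\label{Speeds}
s_2^2=\frac1{1-c_\sigma},\qquad
\frac{s_1^2}{s_2^2}=\frac{c_\sigma+c_\omega-c_\sigma c_\omega}{2c_a},\qquad
\frac{s_0^2}{s_2^2}=\frac{(1-\eta^2)(2-c_a)}{3c_a}.
\end{equation}
Ho\v{r}ava gravity has no vector modes and does not involve $c_\omega$.

The total energy $\E$ was identified by Eling \cite{Eling} and Foster \cite{Foster2} (see \cite{DJ2} for Ho\v{r}ava gravity), and its sign in the nonlinear theory has been an open problem since then \cite{J08,GJ}. The classical theorem does not apply: the stress tensor of the aether contains second derivatives and obeys no energy condition, and $\E$ differs from the ADM energy. The best result known to us is due to Garfinkle and Jacobson \cite{GJ}. By a conformal change, they proved that $\E\geq0$ if $u$ is orthogonal to a hypersurface which is in addition maximal. Neither assumption is a gauge choice. An aether with twist has no orthogonal hypersurface, and in Ho\v{r}ava gravity the mean curvature of the leaves is part of the scalar degree of freedom.

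With gravity switched off, Carroll, Dulaney, Gresham and Tam \cite{CDGT} found the Hamiltonian to be unbounded below except for a sigma model. As Donnelly and Jacobson \cite{DJ1} stressed, however, initial data must be posed on hypersurfaces which are spacelike for all the modes. We call such hypersurfaces {\it admissible}; all definitions are collected in Section \ref{Definitions}. We prove:

\begin{theorem}\label{Aether}
Assume that $s_1\geq s_2$ and that
\begin{equation}\label{Threshold}
s_0\geq\frac{1+2\eta}{3}\,s_2,\qquad\text{or equivalently}\qquad c_a\leq\frac{6(1-\eta^2)}{(2+\eta)^2}.
\end{equation}
Let $M$ be an admissible asymptotically flat hypersurface in a solution of Einstein--aether theory whose matter satisfies the dominant energy condition (\ref{DEC}). Then $\E\geq0$. If (\ref{Threshold}) is strict and $\E=0$, the data along $M$ are those of a hypersurface in Minkowski space with a constant aether.
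\end{theorem}

Since $\eta<1$, both conclusions hold as soon as $s_0\geq s_2$ and $s_1\geq s_2$. This is the regime favored by observation. To high accuracy, $s_2$ equals the speed of light, and slower modes are excluded by the absence of gravitational Cherenkov radiation \cite{EMS,OMW}. For the foliated theory we obtain:

\begin{theorem}\label{Leaf}
Assume (\ref{Threshold}). Then the conclusions of Theorem \ref{Aether} hold for every asymptotically flat leaf of a solution of Ho\v{r}ava gravity satisfying (\ref{DEC}).
\end{theorem}

The threshold (\ref{Threshold}) is not seen by the linearized theory, but it is optimal.

\begin{theorem}\label{Negative}
If (\ref{Threshold}) fails, there are smooth, spherically symmetric, asymptotically flat initial data on $\mathbb{R}^3$, orthogonal to the aether, which solve the vacuum constraint equations of both theories and have arbitrarily negative energy.
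\end{theorem}

Our starting point is the proof of the positive energy theorem with charge by Gibbons and Hull \cite{GH}, in the form given by Raulot \cite{Raulot}. There, a vector field which enters the constraints through its square and its divergence is absorbed into the spinor connection. Its flux then corrects the energy, and the energy condition becomes the positivity of the curvature term in a Schr\"odinger--Lichnerowicz formula. (See \cite{Oronzio} for Riemannian results on masses corrected by such a flux.) In Section \ref{SL} we treat in this way all the second derivatives of the aether, with the acceleration in the role of the electric field.

The curvature term so obtained is a quadratic form in $\nabla u$, which we study in Section \ref{Proofs}. When $u$ is normal to $M$, it becomes nonnegative after a suitable narrowing of the light cones. We then show that its signature cannot change when $M$ is tilted, as long as $M$ stays admissible. Theorem \ref{Negative} is proved in Section \ref{Examples}.

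\section{Setting and definitions}\label{Definitions}

Let $(\mathcal{M}^4,\g)$ be a spacetime of signature $(-,+,+,+)$ with Levi-Civita connection $\nabla$, scalar curvature $\mathfrak{R}$ and Einstein tensor $G$. Let $u$ be a future unit timelike vector field. Greek indices run from $0$ to $3$, Latin ones from $1$ to $3$, and repeated indices are summed. Round and square brackets denote symmetric and skew parts. We decompose
\[
P_{\alpha\beta}:=\nabla_\alpha u_\beta=\frac\theta3(\g_{\alpha\beta}+u_\alpha u_\beta)+\sigma_{\alpha\beta}+\omega_{\alpha\beta}-u_\alpha a_\beta,
\]
where $\sigma$ is symmetric and trace-free, $\omega$ is skew, and $\sigma,\omega,a$ are orthogonal to $u$. The action is $\int(\mathfrak{R}-\K(P))$, with
\[
\K(P):=\frac{c_\theta}{3}\theta^2+c_\sigma|\sigma|^2+c_\omega|\omega|^2-c_a|a|^2 .
\]
The polar form of $\K$ is $\K(P,P')=J^{\alpha\beta}P'_{\alpha\beta}$, where
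\[
J_{\alpha\beta}:=\frac{c_\theta}3\theta(\g_{\alpha\beta}+u_\alpha u_\beta)+c_\sigma\sigma_{\alpha\beta}+c_\omega\omega_{\alpha\beta}-c_au_\alpha a_\beta .
\]
We also set
\begin{align*}
t^{\alpha\beta}&:=J^{\alpha\lambda}P^\beta{}_\lambda-\tfrac12\K(P)\g^{\alpha\beta},\\
B^{\lambda\alpha\beta}&:=u^\lambda J^{(\alpha\beta)}-u^\alpha J^{(\lambda\beta)}+J^{[\lambda\alpha]}u^\beta=-B^{\alpha\lambda\beta}.
\end{align*}

We shall need the field equations in Belinfante's form. Every variation of $(\g,u)$ is obtained by varying an orthonormal coframe, $\delta e^\beta=\phi_\alpha{}^\beta e^\alpha$, while keeping the frame components of $u$ fixed. If $h$ and $\Lambda$ are the symmetric and skew parts of $\phi$, then $\delta\g=2h$ and
\[
\delta P_{\alpha\beta}=-\phi_\alpha{}^\lambda P_{\lambda\beta}+(\nabla_\lambda h_{\alpha\beta}-\nabla_\beta h_{\alpha\lambda}+\nabla_\alpha\Lambda_{\beta\lambda})u^\lambda .
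\]
The variation of the action is therefore $-2\int\big((G-t)^{\alpha\beta}\phi_{\alpha\beta}+B^{\lambda\alpha\beta}\nabla_\lambda\phi_{\alpha\beta}\big)$, and the {\it Einstein--aether equations} with matter tensor $T$ read
\begin{equation}\label{Field}
G^{\alpha\beta}-t^{\alpha\beta}-\nabla_\lambda B^{\lambda\alpha\beta}=T^{\alpha\beta}.
\end{equation}

Let $M$ be a connected orientable spacelike hypersurface without boundary. We denote by $g$ its metric, by $n$ its future unit normal and by $K=\nabla n$ its second fundamental form. The {\it constraint equations} are the contraction of (\ref{Field}) with $n_\alpha$. They are the only equations we use, and we never use the symmetry of $T$. They also hold on the leaves of a solution of Ho\v{r}ava gravity, because the variations $\phi_\alpha{}^\beta=u_\alpha Y^\beta$ preserve the foliation. When $u=n$ along $M$, we have $K=\sigma+\frac\theta3g$ and the constraints become
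\begin{equation}\label{Constraints}
\left\{
\begin{aligned}
2T(n,n)&=R-(1-c_\sigma)|\sigma|^2+\tfrac{2+c_\theta}{3}\theta^2-c_a\big(|a|^2+2\,\div(a)\big),\\
T(n,\cdot)_{|TM}&=\div\big((1-c_\sigma)\sigma-\tfrac{2+c_\theta}{3}\theta g\big),
\end{aligned}
\right.
\end{equation}
where the scalar curvature $R$ and the divergence refer to $g$.

Write $\perp$ for the projection orthogonal to $u$, and put $\kappa:=-\g(n,\cdot)$. We say that $M$ is {\it admissible} if
\begin{equation}\label{Admissible}
\kappa(u)>\max(s_0,s_1,s_2)\,|\kappa^\perp|
\end{equation}
at every point. This is automatic when $u=n$. The {\it dominant energy condition} is taken with respect to the cone of the tensor modes:
\begin{equation}\label{DEC}
T(n,\xi)\geq0\qquad\text{whenever}\qquad|\xi^\perp|\leq-s_2\,\g(\xi,u).
\end{equation}
It holds in vacuum, and it follows from the usual dominant energy condition if $c_\sigma\leq0$.

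We call $M$ {\it asymptotically flat} if $T(n,\cdot)$ is integrable and the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb{R}^3$, with
\[
g_{ij}-\delta_{ij},\ u_i=O_2(r^{-\tau})\qquad\text{and}\qquad K_{ij},\ P_{\alpha\beta}=O_1(r^{-\tau-1})
\]
for some $\tau>\frac12$. Here $r=|x|$, the components refer to the frame $(n,\partial_1,\partial_2,\partial_3)$, and derivatives are taken along $M$. The {\it total energy} \cite{Eling,Foster2,GJ} is
\[
\E:=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}\big(\partial_jg_{ij}-\partial_ig_{jj}-2c_aa_i\big)\nu^i,
\]
where $\nu$ is the outward unit normal of the coordinate sphere $S_r$. The constraint equations imply that the limit exists.

Finally we recall a symmetry of this family of theories, due to Foster \cite{Foster1} (see also \cite{J14}). For a constant $\zeta>0$, let
\begin{equation}\label{Rescaling}
\begin{gathered}
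\g'=\g+(1-\zeta)u^\flat\otimes u^\flat,\qquad u'=\zeta^{-1/2}u,\qquad c_a'=c_a,\\
1-c_\sigma'=\zeta(1-c_\sigma),\quad 2+c_\theta'=\zeta(2+c_\theta),\quad 1-c_\omega'=\zeta^{-1}(1-c_\omega).
\end{gathered}
\end{equation}
Then $\mathfrak{R}-\K$ changes by a divergence, and the volume form by a constant factor. The map $(\g,u)\mapsto(\g',u')$ commutes with the automorphisms of $T\mathcal{M}$, so $(\g',u')$ satisfies (\ref{Field}) with the same tensor $T^\alpha{}_\beta$. The number $\eta$ is unchanged and all speeds are divided by $\sqrt\zeta$. Hence (\ref{Stable}), (\ref{Threshold}), (\ref{Admissible}) and (\ref{DEC}) are preserved.

If $c_\sigma'>0$, then $s_2'>1$ and an admissible hypersurface is spacelike for $\g'$. It remains asymptotically flat, since $\nabla'-\nabla$ is linear in $P$. Its energy is the same, since the one-form $a$ is unchanged and $g'-g=O_2(r^{-2\tau})$.

\section{The Schr\"odinger--Lichnerowicz formula in the presence of an aether}\label{SL}

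\subsection{Spinors along the hypersurface}

Being an orientable three-manifold, $M$ is spin. Let $\SB$ be its spinor bundle, of complex rank two, with spin connection $\nabla^M$. For an oriented orthonormal frame $(e_1,e_2,e_3)$, let $\gamma_j$ be Clifford multiplication by $e_j$ times $\pm\sqrt{-1}$. These operators are Hermitian, and we choose the sign so that
\[
\gamma_i\gamma_j=\delta_{ij}+\sqrt{-1}\,\varepsilon_{ijk}\gamma_k .
\]
A nonzero spinor $\psi$ determines the future null vector
\[
\xi:=|\psi|^2n+X,\qquad X_j:=\<\gamma_j\psi,\psi\>,
\]
and every future null vector is of this form. The spacetime connection acts on spinors by $\nabla_i\psi=\nabla^M_i\psi+\frac12K_{ij}\gamma_j\psi$, and
\begin{equation}\label{DerivativeXi}
\nabla_i\xi=2\Re\<\nabla_i\psi,\psi\>n+2\Re\<\gamma_j\nabla_i\psi,\psi\>e_j .
\end{equation}
For a triple of spinors $\Psi=(\Psi_1,\Psi_2,\Psi_3)$, put
\[
W(\Psi):=\<(\delta_{ij}-\gamma_i\gamma_j)\Psi_j,\Psi_i\>=|\Psi|^2-|\gamma_i\Psi_i|^2 .
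\]
This form is negative definite on the triples $\Psi_i=\gamma_i\chi$ and positive definite on their orthogonal complement. As a real quadratic form, it is thus nondegenerate of index $4$. Witten's identity \cite{Witten,PT} states that
\begin{equation}\label{WittenId}
\div(U)=W(\nabla\psi)+\tfrac12G(n,\xi),\qquad U_i:=\Re\<(\delta_{ij}-\gamma_i\gamma_j)\nabla_j\psi,\psi\>.
\end{equation}

\subsection{The connection modified by the aether}

Since $B$ is skew in its first two indices, the vector $n_\alpha B^{\lambda\alpha\beta}\xi_\beta$ is tangent to $M$. Its components are $\<Z_i\psi,\psi\>$, where $Z_i$ is the Hermitian endomorphism
\[
Z_i:=m_i+m_{ij}\gamma_j,\qquad m_i:=B(e_i,n,n),\qquad m_{ij}:=B(e_i,n,e_j).
\]
At a point where $u=n$ one finds
\begin{equation}\label{AlignedZ}
m_i=c_aa_i,\qquad m_{ij}=\tfrac13c_\theta\theta\,\delta_{ij}+c_\sigma\sigma_{ij}.
\end{equation}
We define a connection and its Dirac operator by
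\[
\overline\nabla_i:=\nabla_i+A_i,\qquad A_i:=-\tfrac12Z_i+\tfrac14\gamma_i\gamma_kZ_k,\qquad\overline D:=\gamma_i\overline\nabla_i .
\]

\begin{remark}
Put $E=-\frac12m_ie_i$. The part of $A_i$ which involves $E$ is Clifford multiplication by $-\frac12E\cdot e_i$. This is the electric term of the connection of \cite{Raulot} in dimension three, without the chirality operator. Keeping that operator would require a bound on $|\div(E)|$, which the constraints do not provide. Dropping it creates cross terms between $E$ and $K$, and makes the Dirac operator non-symmetric.
\end{remark}

\begin{lemma}\label{Square}
We have $(\delta_{ij}-\gamma_i\gamma_j)A_j=-\frac12Z_i$. Moreover, for all $\Psi$ and $\psi$,
\[
W(\Psi+A\psi)=W(\Psi)-\Re\<Z_i\psi,\Psi_i\>+\frac14\sum_i|Z_i\psi|^2-\frac18|\gamma_iZ_i\psi|^2 .
\]
\end{lemma}

{\it Proof.} From $\gamma_j\gamma_j=3$ we get $\gamma_jA_j=\frac14\gamma_kZ_k$, which gives the first identity. It follows that the cross term in $W(\Psi+A\psi)$ is $-\Re\<Z_i\psi,\Psi_i\>$, and that $W(A\psi)=-\frac12\Re\<Z_i\psi,A_i\psi\>$. It remains to insert the definition of $A_i$.
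\qed

\subsection{The formula}

The curvature term will be
\[
\R:=\frac12t(n,\xi)-\frac14\sum_i|Z_i\psi|^2+\frac18|\gamma_iZ_i\psi|^2 .
\]
For given $u$, $n$ and $\psi$, it is a quadratic form on the twelve-dimensional space $\mathcal{P}$ of tensors $P$ with $P_{\alpha\beta}u^\beta=0$.

\begin{theorem}\label{SLformula}
Suppose that the constraint equations hold on $M$. For $\psi\in\Gamma(\SB)$, let $\overline U_i:=U_i-\frac12\<Z_i\psi,\psi\>$. Then
\[
\div(\overline U)=|\overline\nabla\psi|^2-|\overline D\psi|^2+\R+\tfrac12T(n,\xi).
\]
\end{theorem}

{\it Proof.} For a skew tensor $F^{\lambda\alpha}$, the divergence along $M$ of $n_\alpha F^{\lambda\alpha}$ is $n_\alpha\nabla_\lambda F^{\lambda\alpha}$, because $K$ is symmetric. We apply this to $B^{\lambda\alpha\beta}\xi_\beta$. By (\ref{DerivativeXi}), the divergence of $\<Z_i\psi,\psi\>e_i$ equals
\[
n_\alpha\xi_\beta\nabla_\lambda B^{\lambda\alpha\beta}+2\Re\<Z_i\psi,\nabla_i\psi\>.
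\]
Together with (\ref{WittenId}) and (\ref{Field}), this gives
\[
\div(\overline U)=W(\nabla\psi)-\Re\<Z_i\psi,\nabla_i\psi\>+\tfrac12t(n,\xi)+\tfrac12T(n,\xi),
\]
and we conclude by Lemma \ref{Square}.
\qed

\begin{corollary}\label{Integral}
On a relatively compact domain $\Omega\subset M$ with smooth boundary and outward unit normal $\nu$,
\[
\int_\Omega\Big(|\overline\nabla\psi|^2-|\overline D\psi|^2+\R+\tfrac12T(n,\xi)\Big)=\int_{\partial\Omega}g(\overline U,\nu).
\]
\end{corollary}

\section{Proof of the positivity of the energy}\label{Proofs}

We first study the sign of $\R$ under the conditions
\begin{equation}\label{Harmonic}
c_\theta,c_\sigma,c_\omega>0,\qquad\frac1{c_\theta}+\frac2{c_\sigma}\leq\frac3{c_a},\qquad\frac1{c_\sigma}+\frac1{c_\omega}\leq\frac2{c_a}.
\end{equation}
We shall see afterwards that they can be arranged by a rescaling (\ref{Rescaling}).

\subsection{The orthogonal case}

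\begin{proposition}\label{Orthogonal}
Assume (\ref{Harmonic}), $n=u$ and $\psi\neq0$. Then $\R$ is nonnegative on $\mathcal{P}$. It is positive definite if the inequalities in (\ref{Harmonic}) are strict.
\end{proposition}

{\it Proof.} We may take $|\psi|=1$ and $X=e_1$. By the definition of $t$ and by (\ref{AlignedZ}),
\begin{align*}
2t(n,\xi)&=c_a|a|^2+\tfrac13c_\theta\theta^2+c_\sigma|\sigma|^2+c_\omega|\omega|^2+2c_a\big(\tfrac13\theta a_1+\sigma_{1j}a_j+\omega_{1j}a_j\big),\\
\sum_i|Z_i\psi|^2&=c_a^2|a|^2+\tfrac13c_\theta^2\theta^2+c_\sigma^2|\sigma|^2+2c_a\big(\tfrac13c_\theta\theta a_1+c_\sigma\sigma_{1j}a_j\big),\\
|\gamma_iZ_i\psi|^2&=c_a^2|a|^2+c_\theta^2\theta^2+2c_ac_\theta\theta a_1 .
\end{align*}
Therefore
\begin{align*}
4\R={}&c_a\Big(1-\frac{c_a}2\Big)|a|^2+\frac{2+c_\theta}{6}\big(c_\theta\theta^2+2c_a\theta a_1\big)\\
&+(1-c_\sigma)\big(c_\sigma|\sigma|^2+2c_a\sigma_{1j}a_j\big)+c_\omega|\omega|^2+2c_a\omega_{1j}a_j .
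\end{align*}
Now $|\sigma|^2\geq\frac32\sigma_{11}^2+2\sigma_{12}^2+2\sigma_{13}^2$ and $|\omega|^2\geq2\omega_{12}^2+2\omega_{13}^2$. Minimizing in $\theta$, $\sigma$ and $\omega$, we find
\[
4\R\geq\frac{c_a^2}{3}\Big(\frac3{c_a}-\frac1{c_\theta}-\frac2{c_\sigma}\Big)a_1^2+\frac{c_a^2}{2}\Big(\frac2{c_a}-\frac1{c_\sigma}-\frac1{c_\omega}\Big)(a_2^2+a_3^2)\geq0 .
\]
In the strict case, $\R=0$ forces $a=0$, and then $\theta$, $\sigma$ and $\omega$ vanish as well.
\qed

\subsection{Tilting the hypersurface}

\begin{proposition}\label{Tilted}
The conclusions of Proposition \ref{Orthogonal} hold for every $n$ satisfying (\ref{Admissible}).
\end{proposition}

This is a statement of linear algebra in one tangent space. To prove it, we recognize the integrand of Theorem \ref{SLformula} as a canonical energy density. We then split it into a kinetic and a potential part, as in Christodoulou \cite{Christodoulou}.

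Fix $u$ and a future null vector $\xi$. Let $\mathcal{Y}$ be the space of pairs $y=(\Gamma,P)$, where $\Gamma_{\alpha\beta\lambda}=-\Gamma_{\alpha\lambda\beta}$ and $P\in\mathcal{P}$. One should think of $\Gamma_{\alpha\beta\lambda}$ as $\g(\nabla_{e_\alpha}e_\lambda,e_\beta)$ for a frame in which $\psi$ is constant, so that $\Xi_{\alpha\beta}:=\Gamma_{\alpha\beta\lambda}\xi^\lambda$ stands for $\nabla_\alpha\xi_\beta$. On $\mathcal{Y}$ we consider the first order Lagrangian
\[
\Lag(y):=\G(\Gamma)-\K(P),\qquad\G(\Gamma):=C^\lambda C_\lambda-\Gamma_{\alpha\beta\lambda}\Gamma^{\beta\alpha\lambda},\qquad C_\lambda:=\Gamma^\alpha{}_{\alpha\lambda}.
\]
Given a covector $\kappa$, a symmetric tensor $h$, a skew tensor $\Lambda$ and a vector $V\perp u$, we define $\iota_\kappa(h,\Lambda,V)=(\Gamma',P')\in\mathcal{Y}$ by
\begin{align*}
\Gamma'_{\alpha\beta\lambda}&=\kappa_\lambda h_{\alpha\beta}-\kappa_\beta h_{\alpha\lambda}+\kappa_\alpha\Lambda_{\beta\lambda},\\
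P'_{\alpha\beta}&=\kappa_\alpha V_\beta+\kappa(u)h_{\alpha\beta}-\kappa_\beta h_{\alpha\lambda}u^\lambda .
\end{align*}
In the other direction, we define $\ell(y)=(h,\Lambda,V)$ by
\[
h_{\alpha\beta}=\Xi_{(\alpha\beta)},\qquad\Lambda_{\beta\lambda}=\xi^\alpha\Gamma_{\alpha\beta\lambda}+\Xi_{[\beta\lambda]},\qquad V_\beta=\xi^\alpha P_{\alpha\beta}+\Xi_{[\beta\lambda]}u^\lambda .
\]

Now take a future unit timelike vector $n=e_0$, put $\kappa=-\g(n,\cdot)$, and choose a spinor $\psi$ with null vector $\xi$. For $y\in\mathcal{Y}$, let
\[
\Psi_i:=\big(\tfrac12\Gamma_{ij0}\gamma_j+\tfrac14\Gamma_{ijk}\gamma_j\gamma_k\big)\psi,\qquad q_n(y):=W(\Psi+A\psi)+\R .
\]

\begin{lemma}\label{Canonical}
We have $4q_n(y)=2\Lag\big(y,\iota_\kappa\ell(y)\big)-\kappa(\xi)\Lag(y)$.
\end{lemma}

{\it Proof.} Write $(\Gamma',P')=\iota_\kappa\ell(y)$. The numbers
\[
2\Re\<\Psi_i,\psi\>=\Gamma_{ij0}X_j,\qquad 2\Re\<\gamma_j\Psi_i,\psi\>=\Gamma_{ij0}|\psi|^2+\Gamma_{ijk}X_k
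\]
are the components of the vector $\Xi_i{}^\beta e_\beta$. So Lemma \ref{Square} gives
\[
4q_n(y)=4W(\Psi)+2t(n,\xi)-2n_\alpha B^{\lambda\alpha\beta}\Xi_{\lambda\beta}.
\]
From the definitions of $P'$ and $B$,
\begin{align*}
\K(P,P')&=\kappa_\alpha\big(J^{\alpha\beta}\xi^\lambda P_{\lambda\beta}+J^{\alpha\beta}\Xi_{[\beta\lambda]}u^\lambda+u^\alpha J^{\beta\lambda}\Xi_{(\beta\lambda)}-J^{\beta\alpha}\Xi_{(\beta\lambda)}u^\lambda\big)\\
&=\kappa_\alpha\big(J^{\alpha\beta}\xi^\lambda P_{\lambda\beta}-B^{\lambda\alpha\beta}\Xi_{\lambda\beta}\big).
\end{align*}
Hence $4q_n(y)-4W(\Psi)=-2\K(P,P')+\kappa(\xi)\K(P)$, and it remains to show that
\begin{equation}\label{Sparling}
4W(\Psi)=2\G(\Gamma,\Gamma')-\kappa(\xi)\G(\Gamma).
\end{equation}
This is the known identity between Sparling's form and the canonical energy of $\G$ (see \cite{Szabados}), which we check in our conventions. Write $b_{ij}=\Gamma_{ij0}$ and $\Gamma_{ijk}=-\varepsilon_{jkl}\rho_{il}$, so that $\Psi_i=\frac12(b_{il}-\sqrt{-1}\rho_{il})\gamma_l\psi$. With $f(b):=b_{ij}b_{ji}-(\Tr\,b)^2$, the Clifford relations give
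\begin{equation}\label{Wexplicit}
4W(\Psi)=\big(f(b)+f(\rho)\big)|\psi|^2+2\varepsilon_{ijk}\rho_{il}b_{jm}\big(\delta_{lk}X_m+\delta_{km}X_l-\delta_{lm}X_k\big).
\end{equation}
On the other hand,
\[
\G(\Gamma,\Gamma')=\kappa(C)\,\g(C,\xi)+\big(\kappa^\alpha C^\beta+\Gamma^{\alpha\beta\lambda}\kappa_\lambda\big)\big(\xi^\mu\Gamma_{\mu\alpha\beta}-\Xi_{\beta\alpha}\big).
\]
The right-hand side of (\ref{Sparling}) is thus linear in $\xi$, and the components $\Gamma_{0\alpha\beta}$ cancel from it. Put $\bar C_k=\Gamma_{iik}=\varepsilon_{ilk}\rho_{il}$. Its value on $e_0$ is
\[
f(b)+\Gamma_{ijk}\Gamma_{jik}-|\bar C|^2=f(b)+f(\rho),
\]
and its value on $e_l$ is
\[
2\big(-(\Tr\,b)\bar C_l+(b_{lj}-b_{jl})\bar C_j+b_{ij}(\Gamma_{jil}-\Gamma_{lij})\big).
\]
This is the coefficient of $X_l$ in (\ref{Wexplicit}). Indeed, by linearity and rotation invariance, it suffices to compare the two for $b={\rm Id}$ and for $b=e_1\otimes e_2$. In the first case both give the vector $-4\bar C$, and in the second both give $2(\rho_{31},\ \rho_{32}-\rho_{23},\ \rho_{22}+\rho_{33})$.
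\qed

The next lemma is the mode analysis of \cite{JM2}, in the form we need.

\begin{lemma}\label{Symbol}
Let $\kappa(\xi)=1$ and $\kappa(u)>0$. Then $\iota_\kappa\ell$ is a projection onto the range $\mathcal{Y}_\kappa$ of $\iota_\kappa$, and its kernel $\mathcal{Y}_0$ does not depend on $\kappa$. The index and the nullity of $\Lag$ on $\mathcal{Y}_\kappa$ are the same for all $\kappa$ satisfying (\ref{Admissible}).
\end{lemma}

{\it Proof.} An element $y$ is determined by the two-forms $-\Gamma_{\alpha\beta\lambda}e^\alpha\wedge e^\lambda$ and the one-forms $(P_{\alpha\beta}-\Gamma_{\alpha\beta\lambda}u^\lambda)e^\alpha$, which stand for $de_\beta$ and $du_\beta$. In this description, $\iota_\kappa(h,\Lambda,V)$ consists of
\[
\kappa\wedge(h_{\lambda\beta}+\Lambda_{\lambda\beta})e^\lambda\qquad\text{and}\qquad(V_\beta-\Lambda_{\beta\lambda}u^\lambda)\,\kappa,
\]
and $\iota_\kappa\ell(y)=\kappa\wedge(\xi\lrcorner\,y)$. This proves the first assertion, with $\mathcal{Y}_0=\{y\mid\xi\lrcorner\,y=0\}$. It also shows that $\mathcal{Y}_\kappa$ has dimension $15$. If $\iota_\kappa(h,\Lambda,V)=0$, then $h+\Lambda=\kappa\otimes\chi$ for some covector $\chi$, which must vanish if $h(u,\cdot)=0$. So the triples with $h(u,\cdot)=0$ parametrize $\mathcal{Y}_\kappa$ bijectively.

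On $\mathcal{Y}_\kappa$ the form $\Lag$ does not depend on $\Lambda$, and
\[
\G(\Gamma')=\g(\kappa,\kappa)\big((\Tr\,h)^2-|h|^2\big)-2(\Tr\,h)\,h(\kappa,\kappa)+2|h(\kappa,\cdot)|^2 .
\]
Use a frame with $e_0=u$, and rescale $\kappa$ so that $\kappa=e^0+we^1$. As a form in $(h,V)$, $\Lag$ splits into the following blocks. On the trace-free part of $h$ in the plane $(e_2,e_3)$, it is $(1-c_\sigma-w^2)|h|^2$. For $j=2,3$, it contains
\[
2h_{1j}^2-2c_\sigma\big(h_{1j}+\tfrac12wV_j\big)^2+\big(c_a-\tfrac12c_\omega w^2\big)V_j^2 .
\]
With $x=h_{11}+wV_1$ and $z=\frac12(h_{22}+h_{33})$, the last block is
\[
\tfrac23(1-c_\sigma)(x-z)^2-\tfrac13(2+c_\theta)(x+2z)^2+2w^2z^2+4wzV_1+c_aV_1^2 .
\]
By (\ref{Speeds}), the determinants of these blocks are nonzero constant multiples of $(1-s_2^2w^2)^2$, $1-s_1^2w^2$ and $1-s_0^2w^2$ respectively. None of them vanishes on the interval of $w$ defined by (\ref{Admissible}), so the signature is constant there.
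\qed

{\it Proof of Proposition \ref{Tilted}.} Since $\psi\neq0$, every spinor is the image of $\psi$ under a trace-free complex matrix. Hence $y\mapsto(\Psi+A\psi,P)$ maps $\mathcal{Y}$ onto $(\mathbb{C}^2)^3\times\mathcal{P}$, with a kernel of real dimension $12$. It follows that
\[
{\rm index}(q_n)=4+{\rm index}(\R),\qquad{\rm nullity}(q_n)=12+{\rm nullity}(\R).
\]
Rescale $\psi$ so that $\kappa(\xi)=1$, which does not affect $\mathcal{Y}_0$. Write $y=y_1+y_0$ with $y_1\in\mathcal{Y}_\kappa$ and $y_0\in\mathcal{Y}_0$. Lemma \ref{Canonical} then reads
\[
4q_n(y)=\Lag(y_1)-\Lag(y_0).
\]
By Lemma \ref{Symbol}, for a fixed null direction $\xi$, the index and the nullity of $q_n$ do not depend on the admissible vector $n$. The same is then true for $\R$, and we may compute them at $n=u$.
\qed

\subsection{The choice of the light cone}

\begin{lemma}\label{Frame}
Assume $s_1\geq s_2$ and (\ref{Threshold}). Then (\ref{Harmonic}) holds after a suitable rescaling (\ref{Rescaling}), with strict inequalities if (\ref{Threshold}) is strict.
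\end{lemma}

{\it Proof.} Let $c_*:=2(1-\eta^2)/(2+\eta)\in(0,1)$, so that (\ref{Threshold}) means $c_a\leq3c_*/(2+\eta)$. Choose $\zeta$ so that, dropping the primes, $c_\sigma=\min(c_a,c_*)$. Since $\eta$ and $s_1/s_2$ are unchanged,
\[
c_\theta=\frac{2(1-c_\sigma-\eta^2)}{\eta^2}\geq\frac{c_*}{\eta},\qquad c_\omega\geq\frac{2c_a-c_\sigma}{1-c_\sigma}>0 .
\]
By the second bound, the last inequality of (\ref{Harmonic}) holds strictly as soon as
\begin{equation}\label{VectorCondition}
2\Big(\frac{c_a}{c_\sigma}-1\Big)^2<c_a .
\end{equation}
If $c_a\leq c_*$, then $c_\sigma=c_a<c_\theta$ and both inequalities are strict. Otherwise $c_\sigma=c_*$ and $c_\theta=c_*/\eta$, so that
\[
\frac1{c_\theta}+\frac2{c_\sigma}=\frac{2+\eta}{c_*}\leq\frac3{c_a},
\]
with equality only if there is equality in (\ref{Threshold}). In this case the left-hand side of (\ref{VectorCondition}) is at most $2(1-\eta)^2/(2+\eta)^2<c_*<c_a$.
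\qed

\subsection{Witten's argument}

We now prove Theorem \ref{Aether}. By Lemma \ref{Frame} and the end of Section \ref{Definitions}, we may assume (\ref{Harmonic}). Then $\R\geq0$ by Proposition \ref{Tilted}. Since $s_2>1$, condition (\ref{DEC}) gives $T(n,\xi)\geq0$ for every future null vector $\xi$.

Extend $r$ to a positive function on $M$. Let $\mathbb{H}$ be the completion of the smooth compactly supported spinors for the norm $\|\nabla^M\varphi\|_{L^2}+\|r^{-1}\varphi\|_{L^2}$.

\begin{proposition}\label{Isomorphism}
For every $\chi\in L^2$ there is a unique $\varphi\in\mathbb{H}$ with $\overline D\varphi=\chi$.
\end{proposition}

{\it Proof.} On an asymptotically flat three-manifold, the Riemannian Dirac operator is Fredholm of index zero from $\mathbb{H}=W^{1,2}_{-1/2}$ to $L^2$ (see \cite{Bartnik}). The operator $\overline D$ differs from $\gamma_i\nabla^M_i$ by a term of order zero which is $O(r^{-1-\tau})$, hence compact. It is therefore enough to prove uniqueness.

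Corollary \ref{Integral} gives $\|\overline\nabla\varphi\|_{L^2}\leq\|\overline D\varphi\|_{L^2}$ for compactly supported $\varphi$, and by density on all of $\mathbb{H}$. So an element $\varphi$ of the kernel is $\overline\nabla$-parallel, and
\[
\big|d|\varphi|^2\big|\leq Cr^{-1-\tau}|\varphi|^2 .
\]
If $\varphi$ is not identically zero, it vanishes nowhere, and integration along rays shows that $|\varphi|$ has a positive lower bound. This contradicts $r^{-1}\varphi\in L^2$.
\qed

Let $\psi_0^1,\psi_0^2$ be smooth spinors which, near infinity, are orthonormal and constant in the frame obtained by orthonormalizing the coordinate frame. Their vectors $X$ are opposite there, so the terms involving $K$ and $m_{ij}$ cancel from the sum of their fields $\overline U$. By (\ref{AlignedZ}) and the decay of $u-n$, we have $m_i=c_aa_i+O(r^{-1-2\tau})$. The classical evaluation of Witten's boundary term \cite{PT,Lee} then yields
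\begin{equation}\label{Flux}
\sum_{p=1}^2\int_{S_r}g\big(\overline U[\psi_0^p],\nu\big)=\int_{S_r}\Big(\frac12(\partial_jg_{ij}-\partial_ig_{jj})-c_aa_i\Big)\nu^i+o(1)\longrightarrow8\pi\E .
\end{equation}

Denote by $I(\psi)$ the integral over $M$ of the right-hand side in Theorem \ref{SLformula}. We have $\overline\nabla\psi_0^p\in L^2$, and the coefficients of $\R$ and of $T(n,\cdot)$ are integrable and $O(r^{-2-\tau})$. Hence $\varphi\mapsto I(\psi_0^p+\varphi)$ is continuous on $\mathbb{H}$. By Corollary \ref{Integral} it is constant on compactly supported spinors, so it is constant on $\mathbb{H}$. Proposition \ref{Isomorphism} provides $\psi^p\in\psi_0^p+\mathbb{H}$ with $\overline D\psi^p=0$, and (\ref{Flux}) becomes
\[
8\pi\E=\sum_{p=1}^2\int_M\Big(|\overline\nabla\psi^p|^2+\R[\psi^p]+\tfrac12T(n,\xi^p)\Big)\geq0 .
\]

Suppose that $\E=0$ and that (\ref{Threshold}) is strict. Then $\psi^1$ and $\psi^2$ are $\overline\nabla$-parallel, so they form a basis of $\SB$ at every point. As $\R$ is positive definite, $P$ vanishes along $M$. Thus $A=0$, and $\SB$ is trivialized by spinors which are parallel for the spacetime connection. As in the equality case of the classical theorem \cite{PT,Lee}, it follows that $(M,g,K)$ is a hypersurface of Minkowski space. Since $P=0$, the aether is a constant vector along it. Undoing the rescaling preserves this description, and Theorem \ref{Aether} is proved.

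For Theorem \ref{Leaf}, recall that a leaf is admissible and satisfies the constraint equations (\ref{Constraints}). These do not involve $c_\omega$, which we may take so large that $s_1\geq s_2$. The proof above then applies without change.

\section{Initial data with negative energy}\label{Examples}

In this section we assume that (\ref{Threshold}) fails, and we prove Theorem \ref{Negative}. Take $u=n$, and replace the unknown $K$ by
\[
\pi:=(1-c_\sigma)^{-1/2}\big((1-c_\sigma)\sigma-\tfrac{2+c_\theta}{3}\theta g\big).
\]
If $\pi^\circ$ denotes its trace-free part, the vacuum constraints (\ref{Constraints}) are
\[
R-c_a\big(|a|^2+2\,\div(a)\big)=|\pi^\circ|^2-\frac{\eta^2}{6}(\Tr\,\pi)^2,\qquad\div(\pi)=0 .
\]
We look for solutions of the form
\[
g=ds^2+r^2g_{S^2},\qquad\pi=p\,ds^2+(p-y)r^2g_{S^2},\qquad a=x\,ds,
\]
where $r,p,x,y$ are functions of $s$. In terms of $\varrho=1/r$ and $H=r'/r+\frac12c_ax$, the constraints become
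\begin{equation}\label{ODE}
\left\{
\begin{aligned}
\varrho'&=-\big(H-\tfrac12c_ax\big)\varrho,\\
p'&=-(2H-c_ax)\,y,\\
4H'&=2\varrho^2-6H^2+2c_axH-c_a\big(1-\tfrac{c_a}2\big)x^2-\tfrac23y^2+\tfrac{\eta^2}{6}(3p-2y)^2 .
\end{aligned}
\right.
\end{equation}
The functions $x$ and $y$ are free, and we regard them as controls. We first work on the invariant set $\varrho=0$, which describes very large spheres.

\begin{lemma}\label{Steering}
There are $s_1,H_1>0$ and bounded piecewise smooth controls on $[0,s_1]$ for which the solution of (\ref{ODE}) starting at $(\varrho,p,H)=(0,1,\eta/2)$ ends at $(0,0,H_1)$.
\end{lemma}

{\it Proof.} Let $\varrho=0$ and $p,H>0$, and put $z=2H/p$. Then (\ref{ODE}) gives $2pz'=-F_z(x,y,3p-2y)$, where
\[
F_z(x,y,v):=c_a\Big(1-\frac{c_a}2\Big)x^2+\frac23(1-z^2)y^2+\frac{z^2-\eta^2}{6}v^2+\frac{c_az}{3}x(4y-v).
\]
Minimizing in $y$ and $v$, we see that $F_z$ is nonnegative only if $\eta<z<1$ and
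\[
\frac4{1-z^2}+\frac{\eta^2}{z^2-\eta^2}\leq\frac6{c_a}.
\]
By the Cauchy--Schwarz inequality, the left-hand side is at least $(2+\eta)^2/(1-\eta^2)$, so this would imply (\ref{Threshold}). Hence, for every $z>0$, the set $\{F_z<0\}$ is a nonempty open cone, symmetric about the origin. It therefore contains a point with $v+2y=3p$. In other words, some value of $(x,y)$ makes $z'>0$.

Write $(p,H)=\lambda(\cos\vartheta,\sin\vartheta)$. With controls $(x,y)=\lambda(x_0,y_0)$, where $x_0$ and $y_0$ are constants, the system takes the form
\[
\vartheta'=\lambda f_1(\vartheta),\qquad\lambda'=\lambda^2f_2(\vartheta),
\]
with smooth functions $f_1,f_2$. We have just shown that, for each $\vartheta_0\in(0,\pi/2)$, the constants can be chosen so that $f_1(\vartheta_0)>0$. For $\vartheta_0=\pi/2$, the choice $(x_0,y_0)=(0,1)$ works. By compactness, $[\arctan(\eta/2),\pi/2]$ is a finite union of closed intervals on each of which one choice gives $f_1>0$. On such an interval $d\log\lambda/d\vartheta$ is bounded, so the solution crosses it in finite time.
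\qed

{\it Proof of Theorem \ref{Negative}.} For $x=y=0$, the system has the solution
\[
p=1,\qquad r=\frac2\eta\sinh\frac{\eta s}2 .
\]
This is a hyperbolic space with $\pi=g$, smooth at the origin. Along it, $(\varrho,p,H)$ tends to $(0,1,\eta/2)$. We follow this solution up to a large radius, and shift $s$ so that this radius corresponds to $s=0$.

On $[0,s_1]$ we use smooth controls with compact support in $(0,s_1)$, which are uniformly bounded and close in $L^1$ to those of Lemma \ref{Steering}. By Gronwall's lemma, we can thus arrange that $(\varrho,p,H)(s_1)$ is as close to $(0,0,H_1)$ as we wish, with $\varrho>0$.

Next we switch off $p$. Let $\chi$ be a smooth function equal to $1$ near $s_1$ and to $0$ near $s_1+1$. On $[s_1,s_1+1]$ we take
\[
x=0,\qquad y=-\frac{p(s_1)\chi'}{2H},
\]
so that $p=p(s_1)\chi$. As $(\varrho,p,H)(s_1)$ tends to $(0,0,H_1)$, the solution converges uniformly on this interval to
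\[
\varrho=p=0,\qquad H=\frac{H_1}{1+\frac32H_1(s-s_1)} .
\]
So at $s_1+1$ we have $p=0$, the value of $H$ stays above a positive constant, and $r$ is arbitrarily large.

For $s\geq s_1+1$ we take $x=y=0$. Then $a=0$, $K=0$ and $R=0$, so that $g$ is a spatial Schwarzschild metric of mass
\[
m=\frac r2\big(1-r^2H^2\big)\Big|_{s=s_1+1}.
\]
This mass can be made arbitrarily negative, and $r'=\sqrt{1-2m/r}$ from there on. We have constructed smooth asymptotically flat vacuum data on $\mathbb{R}^3$ with $\E=m$. Finally, $a=d\log N$ for the positive function $N=\exp(-\int_s^\infty x)$, which equals $1$ outside a compact set. These are therefore also data for Ho\v{r}ava gravity, with lapse $N$.
\qed

\section{Perspectives}

Within the range (\ref{Stable}), our results decide the positivity of the energy in Ho\v{r}ava gravity, and in Einstein--aether theory when $s_1\geq s_2$. For slower vector modes, the proof gives $\E\geq0$ whenever (\ref{Harmonic}) can be reached by a rescaling. We do not know whether this criterion is necessary. The vector modes are absent in spherical symmetry, so examples of a different kind would be needed. We have also not treated the case $\E=0$ when equality holds in (\ref{Threshold}).

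Our hypersurfaces have a compact interior. In a stationary black hole of Ho\v{r}ava gravity, the leaves instead have a second end, which approaches the universal horizon. Theorem \ref{SLformula} and Proposition \ref{Tilted} are local and remain valid there, but the solvability of the Dirac equation on such an end needs a separate argument.

\begin{thebibliography}{99}

\bibitem{Bartnik} R. Bartnik, {\it The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{BPS} D. Blas, O. Pujol\`as and S. Sibiryakov, {\it Consistent extension of Ho\v{r}ava gravity}, Phys. Rev. Lett. 104 (2010), 181302.

\bibitem{CDGT} S. M. Carroll, T. R. Dulaney, M. I. Gresham and H. Tam, {\it Instabilities in the aether}, Phys. Rev. D 79 (2009), 065011.

\bibitem{Christodoulou} D. Christodoulou, {\it The action principle and partial differential equations}, Ann. of Math. Stud. 146, Princeton University Press, 2000.

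\bibitem{DJ1} W. Donnelly and T. Jacobson, {\it Stability of the aether}, Phys. Rev. D 82 (2010), 081501.

\bibitem{DJ2} W. Donnelly and T. Jacobson, {\it Hamiltonian structure of Ho\v{r}ava gravity}, Phys. Rev. D 84 (2011), 104019.

\bibitem{Eling} C. Eling, {\it Energy in the Einstein-aether theory}, Phys. Rev. D 73 (2006), 084026.

\bibitem{EMS} J. W. Elliott, G. D. Moore and H. Stoica, {\it Constraining the new aether: gravitational Cherenkov radiation}, JHEP 08 (2005), 066.

\bibitem{Foster1} B. Z. Foster, {\it Metric redefinitions in Einstein-aether theory}, Phys. Rev. D 72 (2005), 044017.

\bibitem{Foster2} B. Z. Foster, {\it Noether charges and black hole mechanics in Einstein-aether theory}, Phys. Rev. D 73 (2006), 024005.

\bibitem{GJ} D. Garfinkle and T. Jacobson, {\it A positive-energy theorem for Einstein-aether and Ho\v{r}ava gravity}, Phys. Rev. Lett. 107 (2011), 191102.

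\bibitem{GH} G. W. Gibbons and C. M. Hull, {\it A Bogomolny bound for general relativity and solitons in $N=2$ supergravity}, Phys. Lett. B 109 (1982), 190--194.

\bibitem{Horava} P. Ho\v{r}ava, {\it Quantum gravity at a Lifshitz point}, Phys. Rev. D 79 (2009), 084008.

\bibitem{J08} T. Jacobson, {\it Einstein-aether gravity: a status report}, arXiv:0801.1547.

\bibitem{J10} T. Jacobson, {\it Extended Ho\v{r}ava gravity and Einstein-aether theory}, Phys. Rev. D 81 (2010), 101502.

\bibitem{J14} T. Jacobson, {\it Undoing the twist: the Ho\v{r}ava limit of Einstein-aether theory}, Phys. Rev. D 89 (2014), 081501.

\bibitem{JM1} T. Jacobson and D. Mattingly, {\it Gravity with a dynamical preferred frame}, Phys. Rev. D 64 (2001), 024028.

\bibitem{JM2} T. Jacobson and D. Mattingly, {\it Einstein-aether waves}, Phys. Rev. D 70 (2004), 024003.

\bibitem{Lee} D. A. Lee, {\it Geometric relativity}, Grad. Stud. Math. 201, Amer. Math. Soc., 2019.

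\bibitem{OMW} J. Oost, S. Mukohyama and A. Wang, {\it Constraints on Einstein-aether theory after GW170817}, Phys. Rev. D 97 (2018), 124023.

\bibitem{Oronzio} F. Oronzio, {\it Weighted decomposition of vector fields, $X$-ADM mass, and higher-dimensional mass-charge inequalities}, arXiv:2608.22395.

\bibitem{PT} T. Parker and C. H. Taubes, {\it On Witten's proof of the positive energy theorem}, Comm. Math. Phys. 84 (1982), 223--238.

\bibitem{Raulot} S. Raulot, {\it Positive energy theorems for spin initial data with charge}, arXiv preprint, September 2025.

\bibitem{SY} R. Schoen and S.-T. Yau, {\it Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981), 231--260.

\bibitem{Szabados} L. B. Szabados, {\it On canonical pseudotensors, Sparling's form and Noether currents}, Class. Quantum Grav. 9 (1992), 2521--2541.

\bibitem{Witten} E. Witten, {\it A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

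\end{thebibliography}

\end{document}
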